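# A short proof that the tangent process computes the sensitivity of an invariant measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assaraf, Jourdain, Lelièvre and Roux proved that, for a perturbed overdamped Langevin diffusion with a possibly non-convex potential, the derivative in the parameter commutes with the long-time limit, both for time averages and for expectations. We prove their theorem at full strength with three elementary lemmas and the ergodic theorem. The proof needs no parabolic regularity theory, no Green–Kubo formula, no time reversal and no ergodic theory for the degenerate process formed by the diffusion and its tangent vector. It also shows that their smallness condition on the non-convexity can be dropped for expectations, and for time averages in dimension one.

## 1. The theorem

Let $V\in C^2(\mathbb R^d)$ be such that $\pi=e^{-V}dx$ is a probability measure, and write $\pi(g)=\int g\,d\pi$. For $0\le\lambda\le\lambda_0$ consider

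$$dX^\lambda_t=(-\nabla V+\lambda b_\lambda)(X^\lambda_t)\,dt+\sqrt2\,dW_t,\qquad X^\lambda_0=X_0, \tag{1}$$

where $X_0$ is independent of the Brownian motion $W$. The vector fields $b_\lambda$, $\lambda>0$, are locally Lipschitz, satisfy $|b_\lambda|\le B$, and converge locally uniformly to some $b$ as $\lambda\downarrow0$. Thus $b$ is continuous and $|b|\le B$.

Write $X=X^0$, and let $\partial_\lambda^0$ denote the derivative at $\lambda=0$ of a function of $\lambda\ge0$. The *tangent vector* is the solution of

$$\dot T_t=-\nabla^2V(X_t)\,T_t+b(X_t),\qquad T_0=0 .$$

Let $\kappa(x)$ be the smallest eigenvalue of $\nabla^2V(x)$, and put $a=\max(0,-\inf\kappa)$. We use three conditions.

- **C($\eta$)**: $\kappa\ge\eta$ everywhere.
- **P($\eta$)**: $\eta\operatorname{Var}_\pi(g)\le\pi(|\nabla g|^2)$ for all $g\in H^1(\pi)$.
- **S($\rho$)**: $a<\infty$, $\kappa\in L^2(\pi)$, $\pi(\kappa)>0$ and $a\,\pi(\kappa^2)<\rho\,\pi(\kappa)^2$.

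**Theorem** ([AJLR, §5.1]). *Let $\eta>0$, and let $f\in C^1(\mathbb R^d)$ with $L=\sup|\nabla f|<\infty$. Under each of the hypotheses below, (1) has a unique invariant probability measure $\pi_\lambda$ for small $\lambda$, and $D=\partial^0_\lambda\,\pi_\lambda(f)$ exists.*

**(a)** *Assume C($\eta$), or assume P($\eta$) and S($\eta$). Then, for every initial law, almost surely,*

$$\partial_\lambda^0\,\frac1t\int_0^tf(X^\lambda_s)\,ds=\frac1t\int_0^t\nabla f(X_s)\cdot T_s\,ds\ \xrightarrow[t\to\infty]{}\ D .$$

**(b)** *Assume one of the following:*

1. *C($\eta$) holds and $\mathbb E|X_0|<\infty$.*
2. *P($\eta$) holds, $X_0$ has law $h\pi$ with $h\in L^p(\pi)$ for some $p\in(1,\infty]$, and S($\eta/q$) holds, where $1/p+1/q=1$.*

*Then $\mathbb E|f(X^\lambda_t)|<\infty$ for all $t\ge0$ and $\lambda\in[0,\lambda_0]$, and*

$$\partial^0_\lambda\,\mathbb E f(X^\lambda_t)=\mathbb E[\nabla f(X_t)\cdot T_t]\ \xrightarrow[t\to\infty]{}\ D .$$

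The drift $F_\lambda$ of [AJLR] is $-\nabla V+\lambda b_\lambda$. In (b2) they assume S($\rho$) for some $\rho<\eta/q$, which implies S($\eta/q$). They also assume that $\nabla^2V$ is locally Lipschitz, that $\nabla V\in L^2(\pi)$, and that $b$ is differentiable with $\nabla\cdot b\in L^2(\pi)$. We do not need these assumptions.

### Previous work and what is new

The only proof of the full theorem that I know is the original one. Hairer and Majda [HM] give a general framework for differentiating $\pi_\lambda$ in the presence of a spectral gap. Gao, Liu and Liu [GLL] exchange the limits $\lambda\to0$ and $t\to\infty$ for expectations started at equilibrium, with a smooth confining potential and smooth compactly supported perturbations and observables. Neither result gives the almost sure statement (a).

What is new here is the proof, which compares with the original as follows.

| Task | In [AJLR] | Here |
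|---|---|---|
| Construct and differentiate $\pi_\lambda$ | Weak solutions and regularity for a parabolic equation, perturbation of the inverse generator, a positivity argument (§§2.2, 2.4, 4.2) | Girsanov, Cauchy–Schwarz and a geometric series (Lemma 2) |
| Identify the limit as $D$ | Green–Kubo formula and integration by parts (§4) | The same estimate |
| Bound the linearised flow | Feynman–Kac equation and two coupled differential inequalities (§§2.2, 2.3, 3.3) | An orthogonality argument and $1+x\le e^x$ (Lemma 3) |
| Pass to the long-time limit | Coupling, time reversal, unique ergodicity of $(X,T)$, uniform integrability (§5) | Mixing and Birkhoff's theorem for $X$ alone (§6) |

Several ingredients have precedents. Perturbing a Markov kernel with a spectral gap is classical; see [HM], and [NR] for the $L^2(\pi)$ setting. Girsanov weights are used for linear response in [PSW]. Feynman–Kac expectations are bounded through a quadratic form in [W] and through products of operators in [L]; see [CFG] for such bounds applied to $\kappa$. Starting a linear equation at time $-\infty$ is a standard device [B], and the resulting variable appears in [AJLR] in time-reversed form. Lemma 1 is the usual Grönwall argument, as in [AJLR].

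The proof occupies §§2–6. Section 7 gives two extensions.

## 2. Standard facts

C($\eta$) implies P($\eta$), by the Bakry–Émery criterion [BGL, §4.8]. So in every case of the theorem,

$$a<\infty\quad\text{and}\quad \mathrm P(\eta)\text{ holds}. \tag{H}$$

We assume (H) from now on. Write $\|g\|$ for the $L^2(\pi)$ norm, and $\sigma(g)=\|g-\pi(g)\|$.

**(F1) Existence and densities.** The drift in (1) is locally Lipschitz, and its scalar product with $x$ is at most $C(1+|x|^2)$. Hence (1) has a unique global solution. Denote its semigroup by $P^\lambda_t$, and put $P_t=P^0_t$.

For $t>0$ and any initial law, the law of $X^\lambda_t$ has a density with respect to $\pi$. Indeed, until it leaves a given ball, $X^\lambda$ agrees with a diffusion with bounded drift, whose marginals have Lebesgue densities by Girsanov's theorem. Now let the radius tend to infinity.

**(F2) Consequences of the Poincaré inequality.** The measure $\pi$ has finite moments of all orders [BGL, §4.4]. It is invariant for $P_t$, and [BGL, Theorem 4.2.5]

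$$\sigma(P_tg)\le e^{-\eta t}\sigma(g),\qquad g\in L^2(\pi). \tag{2}$$

(The textbook statement concerns the semigroup $\tilde P_t$ of the form $\pi(|\nabla g|^2)$. The usual identification $\tilde P_t=P_t$ needs only $V\in C^2$. For $g\in C_c^\infty$ and $\alpha>0$, the function $u=\int_0^\infty e^{-\alpha t}\tilde P_tg\,dt$ is a bounded weak solution of $\alpha u-\Delta u+\nabla V\cdot\nabla u=g$. It is therefore $C^2$ [GT, Theorems 8.8 and 9.19], and Itô's formula gives $u=\int_0^\infty e^{-\alpha t}P_tg\,dt$.)

**(F3) Mixing.** Let $\mathbf P$ be the law of the stationary process $(X_t)_{t\in\mathbb R}$ with marginal $\pi$, and let $\Theta_t$ be the time shift on paths. For conjugate exponents $p,q\in[1,\infty]$, $H\in L^p(\mathbf P)$ and $G\in L^q(\mathbf P)$,

$$\mathbf E[H\,(G\circ\Theta_t)]\ \xrightarrow[t\to\infty]{}\ \mathbf EH\;\mathbf EG. \tag{3}$$

In particular, $\mathbf P$ is ergodic.

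To see (3), first let $G,H$ be bounded functions of the path on $[-n,n]$. For $t>2n$ the left side equals $\mathbf E[H\,(P_{t-2n}g)(X_n)]$, where $g(x)=\mathbf E[G\mid X_{-n}=x]$, and (2) applies. Approximation in $L^2$ gives (3) for all bounded $G,H$. Truncation and Hölder's inequality give the general case.

## 3. Finite time

**Lemma 1.** *Almost surely, $\partial^0_\lambda\int_0^tf(X^\lambda_s)\,ds=\int_0^t\nabla f(X_s)\cdot T_s\,ds$ for all $t$. If $\mathbb E|X_0|<\infty$, then $f(X_t^\lambda)$ is integrable and $\partial^0_\lambda\,\mathbb Ef(X^\lambda_t)=\mathbb E[\nabla f(X_t)\cdot T_t]$.*

*Proof.* If $\dot y_t=-A_ty_t+z_t$ with symmetric matrices $A_t\ge-aI$, then Grönwall's lemma gives

$$|y_t|\le e^{at}\Big(|y_0|+\int_0^t|z_s|\,ds\Big). \tag{4}$$

The noise is additive, so we can argue path by path. The quotient $T^\lambda=(X^\lambda-X)/\lambda$ solves

$$\dot T^\lambda_t=-A^\lambda_tT^\lambda_t+b_\lambda(X^\lambda_t),\qquad A^\lambda_t=\int_0^1\nabla^2V\big(X_t+u(X^\lambda_t-X_t)\big)\,du .$$

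By (4), $|T^\lambda_t|\le Bte^{at}$. So $X^\lambda\to X$ locally uniformly in time. Next apply (4) to $y=T^\lambda-T$, with $A=A^\lambda$. The forcing term is

$$z=(\nabla^2V(X)-A^\lambda)\,T+b_\lambda(X^\lambda)-b(X),$$

which tends to $0$ locally uniformly. Hence $T^\lambda_t\to T_t$.

It follows that $(f(X^\lambda_t)-f(X_t))/\lambda$ tends to $\nabla f(X_t)\cdot T_t$ and is bounded by the constant $LBte^{at}$. Dominated convergence gives both derivatives, provided that $f(X_t)$ is integrable in the second case.

For this, let $Y$ be a stationary solution of (1) with $\lambda=0$, driven by the same $W$. By (4), $|X_t|\le|Y_t|+e^{at}|X_0-Y_0|$. This is integrable when $X_0$ is. ∎

## 4. The invariant measure and its derivative

Start (1) from $\pi$. Its law is then within $O(\lambda)$ of $\pi_\lambda$, and the distance decays geometrically. Keeping both small factors lets us exchange the limits in $\lambda$ and in time.

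**Lemma 2.** *For small $\lambda$, (1) has a unique invariant probability measure $\pi_\lambda$, and $d\pi_\lambda/d\pi\in L^2(\pi)$. The derivative $D=\partial^0_\lambda\,\pi_\lambda(f)$ exists, and*

$$D=\lim_{n\to\infty}\mathbb E_\pi[\nabla f(X_n)\cdot T_n].$$

*Proof.* **One time step.** Put $P=P_1$, $Q=P^\lambda_1$ and $\varepsilon=(e^{\lambda^2B^2/2}-1)^{1/2}=O(\lambda)$. Let $g$ be bounded and measurable. By Girsanov's theorem, $Qg(x)=\mathbb E_x[Z\,g(X_1)]$, where

$$Z=e^{M_1-\langle M\rangle_1/2},\qquad M_t=\frac{\lambda}{\sqrt2}\int_0^tb_\lambda(X_s)\cdot dW_s .$$

Since $Z^2=e^{2M_1-2\langle M\rangle_1}e^{\langle M\rangle_1}$ and $\langle M\rangle_1\le\lambda^2B^2/2$, we have $\mathbb E_x(Z-1)^2\le\varepsilon^2$. By Cauchy–Schwarz,

$$|Qg-Pg|^2\le\varepsilon^2P(g^2). \tag{5}$$

Apply this to $g-\pi(g)$ and integrate against $\pi$ to get $\|Qg-Pg\|\le\varepsilon\,\sigma(g)$.

Fix $\beta\in(e^{-\eta},1)$, and take $\lambda$ so small that $e^{-\eta}+\varepsilon\le\beta$. By (2) and the invariance of $\pi$,

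$$\sigma(Qg)\le\beta\,\sigma(g),\qquad|\pi(Qg)-\pi(g)|\le\varepsilon\,\sigma(g).$$

**Iteration.** These two inequalities give $|\pi(Q^{n+1}g)-\pi(Q^ng)|\le\varepsilon\beta^n\|g\|$. By duality, the densities $h_n=d(\pi Q^n)/d\pi$ satisfy $\|h_{n+1}-h_n\|\le\varepsilon\beta^n$. Since $h_0=1$, they converge in $L^2(\pi)$ to a probability density $h_\infty$, and

$$\|h_\infty-h_n\|\le\frac{\varepsilon\beta^n}{1-\beta}. \tag{6}$$

The limit $\pi_\lambda:=h_\infty\pi$ of $\pi Q^n$ is $Q$-invariant.

For bounded $g$ we have $\sigma(Q^ng)\to0$, so $Q^ng\to\pi_\lambda(g)$ boundedly and in $\pi$-probability. Any $Q$-invariant probability $\nu$ satisfies $\nu\ll\pi$ by (F1). Hence $\nu(g)=\nu(Q^ng)\to\pi_\lambda(g)$, that is, $\nu=\pi_\lambda$. This proves uniqueness. Taking $\nu=\pi_\lambda P^\lambda_t$ shows that $\pi_\lambda$ is invariant for every $P^\lambda_t$.

**The derivative.** By (F2), $f\in L^2(\pi)$ and $\pi(f)=\mathbb E_\pi f(X_n)$. So (6) gives

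$$\left|\frac{\pi_\lambda(f)-\pi(f)}{\lambda}-\frac{\mathbb E_\pi f(X^\lambda_n)-\mathbb E_\pi f(X_n)}{\lambda}\right|\le C\beta^n,$$

with $C$ independent of $n$ and $\lambda$. Let $\lambda\downarrow0$. By Lemma 1, the upper and lower limits of the first quotient both lie within $C\beta^n$ of $\mathbb E_\pi[\nabla f(X_n)\cdot T_n]$. Now let $n\to\infty$. ∎

## 5. Decay of the linearised flow

For $s\le t$, let $R(s,t)$ be the matrix solving $\partial_tR(s,t)=-\nabla^2V(X_t)R(s,t)$ with $R(s,s)=I$. It depends only on the path of $X$ on $[s,t]$. For $s\le r\le t$,

$$R(s,t)=R(r,t)R(s,r),\qquad T_t=\int_0^tR(s,t)\,b(X_s)\,ds .$$

Differentiating $|R(s,t)y|^2$ in $t$ gives, for the operator norm,

$$|R(s,t)|\le\exp\Big(-\int_s^t\kappa(X_u)\,du\Big). \tag{7}$$

**Lemma 3.** *Let $1\le q<\infty$ and assume S($\eta/q$). There is $c>0$ such that $\mathbb E_\pi|R(0,t)|^q\le e^{-ct}$ for all $t\ge0$.*

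*Proof.* Put $\varphi=q\kappa$ and $\gamma=\pi(\varphi)^2/\pi(\varphi^2)$. The hypothesis says that $qa<\eta\gamma$. Fix $\eta'<\eta$ with $qa<\eta'\gamma$.

**A quadratic inequality.** Write a bounded function $g$ as $g=m+u$, where $m=\pi(\varphi g)/\pi(\varphi)$, so that $\pi(\varphi u)=0$. Bessel's inequality for the function $1$ and the orthogonal pair $u,\varphi$ gives $\pi(u)^2\le(1-\gamma)\|u\|^2$. Therefore

$$\sigma(g)^2=\sigma(u)^2\ge\gamma\|u\|^2 .$$

The same orthogonality gives

$$\pi(\varphi g^2)=\pi(\varphi)m^2+\pi(\varphi u^2)\ge\pi(\varphi)m^2-qa\|u\|^2 .$$

Put $c=\frac12\min\{\pi(\varphi),\,\eta'\gamma-qa\}>0$. Then

$$\eta'\sigma(g)^2+\pi(\varphi g^2)\ge2c\,(m^2+\|u\|^2)\ge c\,\|g\|^2. \tag{8}$$

**Iteration.** Let $\delta=t/n$, with $n$ so large that $1-e^{-2\eta\delta}\ge2\eta'\delta$. We have $\|P_\delta g\|^2=\pi(g)^2+\sigma(P_\delta g)^2$. Using (2), then (8), then $1+x\le e^x$, we get

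$$\|P_\delta g\|^2\le\|g\|^2-2\eta'\delta\,\sigma(g)^2\le\pi\big((1+2\delta(\varphi-c))\,g^2\big)\le e^{-2c\delta}\|e^{\delta\varphi}g\|^2 .$$

Since $\varphi$ is bounded below, we may take $g=e^{-\delta\varphi}v$ with $v$ bounded. Thus the operator $Kv=P_\delta(e^{-\delta\varphi}v)$ satisfies $\|Kv\|\le e^{-c\delta}\|v\|$. By the Markov property,

$$\mathbb E_\pi\exp\Big(-\delta\sum_{k=1}^n\varphi(X_{k\delta})\Big)=\pi(K^n1)\le e^{-ct}.$$

As $\varphi$ is continuous, the Riemann sums converge to $\int_0^t\varphi(X_s)\,ds$ when $n\to\infty$. Fatou's lemma and (7) finish the proof. ∎

## 6. Proof of the theorem

Lemma 2 gives $\pi_\lambda$ and $D$. Lemma 1 gives all the finite-time assertions; in case (b2), $\mathbb E|X_0|<\infty$ by Hölder's inequality and (F2). Only the two limits remain.

In every case we have

$$\int_0^\infty\|R(0,t)\|_{L^q(\mathbf P)}\,dt<\infty. \tag{I$_q$}$$

Under C($\eta$) this holds with $q=\infty$, by (7). Otherwise it follows from Lemma 3, with $q=1$ in (a) and with the given $q$ in (b2). Let $p$ be the exponent conjugate to $q$.

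**Starting the tangent vector at time $r$.** For $-\infty\le r\le t$, define the path functional

$$\Phi_{r,t}=\nabla f(X_t)\cdot\int_r^tR(s,t)\,b(X_s)\,ds .$$

The quantity in the theorem is $\Phi_{0,t}=\nabla f(X_t)\cdot T_t$. For $r'\le r\le t$,

$$|\Phi_{r',t}-\Phi_{r,t}|\le LB\int_{r'}^r|R(s,t)|\,ds\le LB\,|R(r,t)|\int_{r'}^r|R(s,r)|\,ds. \tag{9}$$

By (I$_q$), stationarity and Minkowski's inequality, $\int_{-\infty}^t|R(s,t)|\,ds$ belongs to $L^q(\mathbf P)$. So $\Phi:=\Phi_{-\infty,0}$ is well defined and lies in $L^q(\mathbf P)$, and $\Phi_{-\infty,t}=\Phi\circ\Theta_t$. In the same way, the first inequality in (9) gives, for fixed finite $r$,

$$\|\Phi\circ\Theta_t-\Phi_{r,t}\|_{L^q(\mathbf P)}\le LB\int_{t-r}^\infty\|R(0,s)\|_{L^q(\mathbf P)}\,ds\ \xrightarrow[t\to\infty]{}\ 0 .$$

Combining this with (3), we obtain for every probability density $h\in L^p(\pi)$

$$\mathbf E[h(X_r)\,\Phi_{r,t}]\ \xrightarrow[t\to\infty]{}\ \mathbf E\Phi. \tag{10}$$

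Taking $h=1$ and $r=0$, and comparing with Lemma 2, we find $\mathbf E\Phi=D$.

**Arbitrary initial laws.** Let $\mathbb P$ refer to the process started from any $X_0$. By (F1), $X_1$ has law $k\pi$ for some $k\in L^1(\pi)$. By the Markov property,

$$(X_t)_{t\ge1}\text{ has the same law under }\mathbb P\text{ as under }k(X_1)\,\mathbf P. \tag{11}$$

**Proof of (b).** Case (b2) is (10) with $r=0$.

In case (b1) we have $p=1$. So (11) and (10) give $\mathbb E\Phi_{1,t}=\mathbf E[k(X_1)\Phi_{1,t}]\to D$. By (9) and (7), $|\Phi_{0,t}-\Phi_{1,t}|\le LBe^{-\eta(t-1)}$. Hence $\mathbb E\Phi_{0,t}\to D$.

**Proof of (a).** We claim that, $\mathbf P$-almost surely,

$$\int_1^\infty|R(1,s)|\,ds<\infty\qquad\text{and}\qquad\frac1t\int_1^t\Phi_{1,s}\,ds\to D. \tag{12}$$

The first assertion follows from (I$_q$). Together with (9), it gives $\int_1^\infty|\Phi\circ\Theta_s-\Phi_{1,s}|\,ds<\infty$. The second assertion then follows from Birkhoff's ergodic theorem applied to $\Phi$.

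Statement (12) involves only $(X_t)_{t\ge1}$. By (11), it also holds $\mathbb P$-almost surely. Using (9) once more gives $\int_1^\infty|\Phi_{0,s}-\Phi_{1,s}|\,ds<\infty$. Therefore $\frac1t\int_0^t\Phi_{0,s}\,ds\to D$, $\mathbb P$-almost surely. ∎

## 7. Two extensions

These are not needed for the theorem. The first uses the fact that the proof of (a) relied only on (H) and (I$_1$).

**Proposition 4.** *Assume (H), and assume $\partial_i\partial_jV\le0$ for all $i\ne j$, which is no restriction when $d=1$. Then the conclusion of (a) holds.*

*Proof.* The off-diagonal entries of $-\nabla^2V$ are nonnegative, so all entries of $R$ are nonnegative. Thus $|R|\le \mathbf e\cdot R\,\mathbf e$, where $\mathbf e=(1,\dots,1)$.

The matrix $R$ does not depend on the perturbation or on the observable. Apply Lemma 2 to the perturbation $b_\lambda\equiv\mathbf e$ and the observable $x\mapsto\mathbf e\cdot x$. By stationarity, it says that $\int_0^n\mathbb E_\pi[\mathbf e\cdot R(0,s)\,\mathbf e]\,ds$ has a finite limit. This gives (I$_1$). ∎

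For the double well $x^4-cx^2/2$, the numerical computation in [AJLR, §6.1] indicates that S($\eta$) holds only for $c\lesssim0.86$. Proposition 4 covers every $c$.

**Proposition 5.** *Assume (H), and let $X_0$ have law $h\pi$ with $h\in L^p(\pi)$ for some $p>1$. Then the conclusion of (b) holds, and the convergence is exponentially fast.*

*Proof.* We may assume $p\le2$, so that the conjugate exponent $q$ lies in $[2,\infty)$. Put $[g]=\inf_{m\in\mathbb R}\|g-m\|_{L^q(\pi)}$.

The operator $g\mapsto P_\tau g-\pi(g)$ has norm at most $e^{-\eta\tau}$ on $L^2(\pi)$ and at most $2$ on $L^\infty(\pi)$. By the Riesz–Thorin theorem, there is $\tau_0>0$ such that its norms on $L^2(\pi)$ and $L^q(\pi)$ are both at most $1/4$ for $\tau\ge\tau_0$.

Write $t\ge\tau_0$ as $t=n\tau$ with $\tau\in[\tau_0,2\tau_0]$, and put $P=P_\tau$, $Q=P^\lambda_\tau$. Below, $C$ denotes constants independent of $t$ and $\lambda$. Inequality (5) with time step $\tau$ gives $\|Qg-Pg\|_{L^q(\pi)}\le C\lambda[g]$. So for small $\lambda$, both $P$ and $Q$ contract $[\,\cdot\,]$ by a factor $1/2$. The identity $Q^n-P^n=\sum_{j<n}Q^j(Q-P)P^{n-1-j}$ then gives

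$$[Q^nf-P^nf]\le C\lambda\, n2^{-n}.$$

The proof of (6), with time step $\tau$ and $\beta=1/2$, gives $|\pi(Q^nf)-\pi_\lambda(f)|\le C\lambda2^{-n}$. Now

$$\mathbb Ef(X^\lambda_t)-\mathbb Ef(X_t)-\big(\pi_\lambda(f)-\pi(f)\big)=\pi\big((h-1)(Q^nf-P^nf)\big)+\pi(Q^nf)-\pi_\lambda(f).$$

Since $\pi(h-1)=0$, Hölder's inequality bounds the right side in absolute value by $C\lambda\,n2^{-n}$. Divide by $\lambda$ and let $\lambda\downarrow0$. Lemmas 1 and 2 give $|\mathbb E[\nabla f(X_t)\cdot T_t]-D|\le Cn2^{-n}$, where $n\ge t/(2\tau_0)$. ∎

## References

[AJLR] R. Assaraf, B. Jourdain, T. Lelièvre, R. Roux, *Computation of sensitivities for the invariant measure of a parameter dependent diffusion*, Stoch. Partial Differ. Equ. Anal. Comput. 6 (2018), 125–183. Section numbers refer to arXiv:1509.01348.

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

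[B] A. Brandt, *The stochastic equation $Y_{n+1}=A_nY_n+B_n$ with stationary coefficients*, Adv. Appl. Probab. 18 (1986), 211–220.

[CFG] P. Cattiaux, M. Fathi, A. Guillin, *Self-improvement of the Bakry–Emery criterion for Poincaré inequalities and Wasserstein contraction using variable curvature bounds*, arXiv:2002.09221.

[GLL] Y. Gao, J.-G. Liu, Z. Liu, *Some properties on the reversibility and the linear response theory of Langevin dynamics*, arXiv:2408.13600.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HM] M. Hairer, A. J. Majda, *A simple framework to justify linear response theory*, Nonlinearity 23 (2010), 909–922.

[L] P. Lezaud, *Chernoff-type bound for finite Markov chains*, Ann. Appl. Probab. 8 (1998), 849–867.

[NR] J. Negrea, J. S. Rosenthal, *Approximations of geometrically ergodic reversible Markov chains*, arXiv:1702.07441.

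[PSW] P. Plecháč, G. Stoltz, T. Wang, *Convergence of the likelihood ratio method for linear response of non-equilibrium stationary states*, ESAIM Math. Model. Numer. Anal. 55 (2021), S593–S623.

[W] L. Wu, *A deviation inequality for non-reversible Markov processes*, Ann. Inst. H. Poincaré Probab. Statist. 36 (2000), 435–445.
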